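\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\title{Traces and central stabilizers of regular conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner determined which infinitesimal central translations preserve a regular conjugacy class in a simply connected semisimple group, by lifting to characteristic $0$. We give a short proof of his theorem over the ground field. One inclusion comes from raising an equation to a power of the characteristic, and the other from taking determinants on the eigenspaces of a semisimple element.
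\end{abstract}

\maketitle

\section{Introduction}

Fix a simply connected semisimple group $G$ over an algebraically closed field $k$ of characteristic $p$, and write $C_g$ for the conjugacy class of an element $g \in G(k)$. The center $Z(G)$ acts on $G$ by translation, and the stabilizer of $C_g$ measures how the centralizer of $g$ grows under a central isogeny $\pi\colon G \to G'$. Namely, commutation with $g$ identifies $Z_{G'}(\pi(g))/\pi(Z_G(g))$ with $\Stab_{\ker\pi}(C_g)$. For semisimple $g$, this underlies Steinberg's description of the components of $Z_{G'}(\pi(g))$ in \cite[\S 9]{St68}. Cotner \cite{Cot} observed that in general the stabilizer can have an infinitesimal part, which accounts for non-reduced centralizers in $G'$. In type A one can see this part by hand.

\begin{example}\label{ex:sl}
Suppose $p>0$, and let $g \in \SL_n(k)$ be regular, with distinct eigenvalues $a_1,\dots,a_s$ of multiplicities $m_1,\dots,m_s$. The closure of $C_g$ is defined by requiring the characteristic polynomial to be $\prod_j (X-a_j)^{m_j}$. If $p^e$ divides every $m_j$, then this is a polynomial in $X^{p^e}$. Each defining equation is therefore either invariant under the central $\mu_{p^e}$ or homogeneous, and $\mu_{p^e}$ preserves $C_g$. The same divisibility condition says that $\mu_{p^e}$ lies in $\prod_j \SL_{m_j}$, the derived group of the centralizer of the semisimple part of $g$.
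\end{example}

The purpose of this note is to give a simple proof of the general statement, which is the main theorem of \cite{Cot}. The symbol $\sD$ stands for the derived group.

\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorem 1.3]{Cot}}]\label{thm:intro}
For every regular element $g \in G(k)$ with semisimple part $t$, there is an equality of group schemes
\[
\Stab_{Z(G)^0}(C_g) = \sD Z_G(t) \cap Z(G)^0 .
\]
\end{theorem}

The proof in \cite{Cot} reduces to unipotent $g$ by decomposing the intersection of a Steinberg fiber with a maximal torus. It then lifts $G$ to a discrete valuation ring of mixed characteristic, uses Steinberg's theorems on disconnected centralizers to construct an element of $p$-power order whose class has a large stabilizer, and specializes by flatness.

We need none of these steps. If an infinitesimal central point $z$ satisfies $zg = hgh^{-1}$, then raising this equation to a large power of $p$ shows that $h$ centralizes $t$, so $z$ is a commutator in $Z_G(t)$. Conversely, suppose that $\sD Z_G(t) \cap Z(G)^0$ acts nontrivially on an irreducible representation. It acts with determinant $1$ on each eigenspace of $t$, so these eigenspaces have dimensions divisible by $p$, and $t$ has trace $0$. The equations of the Steinberg fiber are then invariant or homogeneous, just as in Example~\ref{ex:sl}.

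As in \cite{Cot}, we pass between a regular class and the fiber containing it by means of Steinberg's classical description of $G \to G\git G$ \cite{St65}. The fact that the center acts linearly on $G\git G$ in the coordinates given by the fundamental characters is well known; see Popov \cite[\S 2]{Pop}. Bounding the order of a central character by a determinant is a familiar device in finite group theory; compare the proof of \cite[Theorem 5.6]{Isa}. What we add is the use of this device on the eigenspaces of $t$, together with the power argument for the opposite inclusion.

Section~\ref{s:prelim} records the background, and Section~\ref{ss:fibers} contains the proof of Theorem~\ref{thm:intro}. The remaining two subsections, which that proof does not use, recover the reductive and twisted forms of the theorem \cite[Theorems 4.8 and 4.14]{Cot}. For applications to Springer isomorphisms and L-parameters we refer to \cite{Cot}.

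\subsection{Notation and conventions}

Centers, centralizers, fibers and intersections are scheme-theoretic. The class $C_g$ has its reduced structure, and $g$ is \emph{regular} if $C_g$ has codimension equal to the rank of $G$.

If $X \subset G$ is a locally closed subscheme, $\mu$ is a subgroup scheme of $Z(G)$, and $R$ is a $k$-algebra, then $\Stab_\mu(X)(R)$ is the group of $z \in \mu(R)$ with $zX_R = X_R$.

If $p = 0$, then $Z(G)^0$ is trivial and there is nothing to prove, so we assume $p>0$ from now on.

\section{Preliminaries}\label{s:prelim}

\subsection{Generalities}\label{ss:general}

We use three standard facts about algebraic groups; see \cite{Bor} and \cite{Mil}.

\begin{enumerate}
\item[(a)] The class $C_g$ is smooth and the orbit map $G \to C_g$ is faithfully flat. Hence every point of $C_g(R)$ has the form $hgh^{-1}$ with $h \in G(R')$, for some faithfully flat $R$-algebra $R'$.
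\item[(b)] If $t \in G(k)$ is semisimple, then $H = Z_G(t)$ is smooth \cite[9.1]{Bor}. Its derived group $\sD H$ is a smooth closed subgroup, the commutator morphism $H \times H \to H$ factors through $\sD H$, and every character of $H$ is trivial on $\sD H$.
\item[(c)] The group $Z(G)^0$ is infinitesimal and diagonalizable, so it is killed by a power of $p$. It acts on an irreducible representation of $G$ through a single character, because its weight spaces are subrepresentations.
\end{enumerate}

\subsection{The Steinberg map}

Let $r$ be the rank of $G$, let $V_1,\dots,V_r$ be the irreducible representations whose highest weights are the fundamental weights, and put $\chi_i(x) = \tr(x \mid V_i)$. Write $\chi = (\chi_1,\dots,\chi_r)\colon G \to \bA^r$. Note that $\chi$ takes the same value at an element and at its semisimple part.

\begin{theorem}[Steinberg {\cite[Theorems 6.1, 8.1 and 1.2]{St65}}]\label{thm:steinberg}
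\leavevmode
\begin{enumerate}
\item The $\chi_i$ freely generate the algebra of class functions, so $\chi$ is the quotient map $G \to G\git G$.
\item The differentials $d\chi_i$ are linearly independent at every regular element.
\item Every semisimple element is the semisimple part of a regular element.
\end{enumerate}
\end{theorem}

Only (2) is needed for Theorem~\ref{thm:intro}, and it enters through the next lemma.

\begin{lemma}\label{lem:open}
If $g \in G(k)$ is regular and $F = \chi^{-1}(\chi(g))$, then $\Stab_{Z(G)^0}(F) \subset \Stab_{Z(G)^0}(C_g)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:steinberg}(2), the scheme $F$ is smooth of dimension $\dim G - r$ along $C_g$. Since $C_g$ is a smooth subscheme of $F$ of the same dimension, it is open in $F$. A point $z \in Z(G)^0(R)$ is trivial modulo the nilradical of $R$, so translation by $z$ is the identity on the topological space of $G_R$. If it preserves $F_R$, it therefore preserves the open subscheme $(C_g)_R$.
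\end{proof}

\section{Stability for regular conjugacy classes}

\subsection{Steinberg fibers}\label{ss:fibers}

We prove the two inclusions in turn. The first does not require regularity.

\begin{lemma}\label{lem:upper}
If $g \in G(k)$ has Jordan decomposition $g = tu$, then $\Stab_{Z(G)^0}(C_g) \subset \sD Z_G(t)$.
\end{lemma}

\begin{proof}
Let $z \in Z(G)^0(R)$ preserve $(C_g)_R$. By (a), there are a faithfully flat $R$-algebra $R'$ and a point $h \in G(R')$ with
\[
hgh^{-1} = zg.
\]
Choose a power $q$ of $p$ with $z^q = 1$ and $u^q = 1$. Taking $q$th powers gives $ht^qh^{-1} = t^q$. Embed $G$ in some $\GL_n$. As $t$ is diagonalizable and $a \mapsto a^q$ is injective on $k$, Lagrange interpolation expresses the matrix $t$ as a polynomial in $t^q$ with coefficients in $k$. Thus $h$ centralizes $t$. So does $g$, and hence $z = hgh^{-1}g^{-1}$ lies in $\sD Z_G(t)(R')$. Since $R \to R'$ is injective and $\sD Z_G(t)$ is closed in $G$, we get $z \in \sD Z_G(t)(R)$.
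\end{proof}

\begin{lemma}\label{lem:lower}
If $t \in G(k)$ is semisimple, then $\mu = \sD Z_G(t) \cap Z(G)^0$ stabilizes $\chi^{-1}(\chi(t))$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the character through which $\mu$ acts on $V_i$, so that $\chi_i(zx) = \lambda_i(z)\chi_i(x)$ for points $z$ of $\mu$ and $x$ of $G$. It is enough to show that translation by $\mu$ preserves each equation $\chi_i(x) = \chi_i(t)$. This is clear if $\lambda_i$ is trivial. Otherwise, it suffices to prove that $\chi_i(t) = 0$.

Let $E_a \subset V_i$ be the eigenspace of $t$ with eigenvalue $a$. The group $Z_G(t)$ acts on $E_a$, and the determinant of this action is trivial on $\sD Z_G(t)$. Restricting to $\mu$, we find
\[
\lambda_i^{\dim E_a} = 1 .
\]
By (c), the order of the nontrivial character $\lambda_i$ is a positive power of $p$. So $p$ divides $\dim E_a$ for every $a$, and $\chi_i(t) = \sum_a a \dim E_a = 0$ in $k$.
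\end{proof}

\begin{theorem}\label{thm:main}
Let $t \in G(k)$ be semisimple, and let $g \in G(k)$ be a regular element with semisimple part $t$. Then
\[
\Stab_{Z(G)^0}(C_g) = \Stab_{Z(G)^0}(\chi^{-1}(\chi(t))) = \sD Z_G(t) \cap Z(G)^0 .
\]
\end{theorem}

\begin{proof}
Since $\chi(g) = \chi(t)$, Lemmas~\ref{lem:lower}, \ref{lem:open} and \ref{lem:upper} give, in that order,
\[
\sD Z_G(t) \cap Z(G)^0 \subset \Stab_{Z(G)^0}(\chi^{-1}(\chi(t))) \subset \Stab_{Z(G)^0}(C_g) \subset \sD Z_G(t) \cap Z(G)^0. \qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:intro}. By Theorem~\ref{thm:steinberg}(3), the second equality holds for every semisimple $t$.

\begin{remark}
Lemma~\ref{lem:upper} gives an upper bound for the infinitesimal stabilizer of an arbitrary class. Without regularity the bound need not be attained, as $g=1$ shows whenever $Z(G)^0$ is nontrivial.
\end{remark}

\subsection{Reductive groups}

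Cotner states the result on fibers for reductive groups with simply connected derived group. We pass to this form as he does, by a central translation.

\begin{cor}[{\cite[Theorem 4.8]{Cot}}]\label{cor:reductive}
Let $H$ be a connected reductive $k$-group such that $G = \sD H$ is simply connected, and let $\chi_H\colon H \to H\git H$ be the quotient by conjugation. For every semisimple $t \in H(k)$,
\[
\Stab_{Z(G)^0}(\chi_H^{-1}(\chi_H(t))) = \sD Z_H(t) \cap Z(G)^0 .
\]
\end{cor}

\begin{proof}
We have $H(k) = Z(H)(k)\,G(k)$. Multiplying $t$ by an element of $Z(H)(k)$ translates the fiber and changes neither side, so we may assume $t \in G(k)$. Then $Z_H(t)(k) = Z(H)(k)\,Z_G(t)(k)$, and therefore $\sD Z_H(t) = \sD Z_G(t)$.

Functions on $H/G$ are class functions on $H$, so $\chi_H^{-1}(\chi_H(t))$ is contained in $G$. Each $V_i$ extends to a representation of $H$, because its highest weight extends to a maximal torus of $H$. By Theorem~\ref{thm:steinberg}(1), restriction of class functions from $H$ to $G$ is thus surjective. It follows that $\chi_H^{-1}(\chi_H(t)) = \chi^{-1}(\chi(t))$, and Theorem~\ref{thm:main} applies.
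\end{proof}

\subsection{Twisted Steinberg fibers}

The twisted statement follows formally from the untwisted one. The reduction is Cotner's \cite[\S 4.2]{Cot}, and we include it for completeness.

Let $\sigma$ be an automorphism of $G$ preserving a pinning with maximal torus $T$ and Weyl group $W$. Let $\chi_\sigma\colon G \to G\git_\sigma G$ be the quotient by the action $h \cdot x = hx\sigma(h)^{-1}$, and let $\rho\colon T \to T_\sigma = T/(1-\sigma)T$ be the projection. We use the following results of Springer \cite{Spr}. Restriction to $T$ identifies $G\git_\sigma G$ with $T_\sigma/W^\sigma$. There is a semisimple group $G_\sigma$, with maximal torus $T_\sigma$ and Weyl group $W^\sigma$, whose roots are the sums over the $\sigma$-orbits of roots of $G$. If $\sigma$ is transitive on the simple factors of $G$, then $G_\sigma$ is simply connected, except when $G \cong \SL_{2n+1}^m$ and $\sigma^m$ is outer on each factor.

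\begin{cor}\label{cor:twisted}
If $\sigma$ is transitive on the simple factors of $G$ and $t \in T(k)$, then
\[
\Stab_{Z(G)^0}(\chi_\sigma^{-1}(\chi_\sigma(t))) = Z(G)^0 \cap \rho^{-1}\bigl(Z(G_\sigma) \cap \sD Z_{G_\sigma}(\rho(t))\bigr).
\]
\end{cor}

\begin{proof}
The roots of $G_\sigma$ are sums of roots of $G$, so $\rho$ maps $Z(G)^0$ into $Z(G_\sigma)^0$. Central translations descend to the quotients, and they stabilize the fiber through a $k$-point exactly when they fix its image in the quotient. The isomorphisms
\[
G\git_\sigma G \cong T_\sigma/W^\sigma \cong G_\sigma\git G_\sigma,
\]
the second of which is \cite[Corollary 6.4]{St65}, are compatible with these translations via $\rho$. So the left side is the preimage in $Z(G)^0$ of the stabilizer of the Steinberg fiber of $G_\sigma$ through $\rho(t)$. If $G_\sigma$ is simply connected, we conclude by Theorem~\ref{thm:main}.

In the exceptional case, $\sigma^m$ inverts $Z(G) \cong \mu_{2n+1}^m$. Since $\rho \circ \sigma = \rho$, the map $\rho$ kills all squares in $Z(G)$, and hence kills $Z(G)$. Both sides then equal $Z(G)^0$.
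\end{proof}

Finally, consider a $\sigma$-stable product of a torus $S$ with groups as in Corollary~\ref{cor:twisted}. Twisted fibers and their stabilizers are computed factor by factor, and the fibers in $S$ are the cosets of $(1-\sigma)S$. The stabilizer in the identity component of the center is therefore the product of $(1-\sigma)S$ with the groups given by Corollary~\ref{cor:twisted}. This is \cite[Theorem 4.14]{Cot}.

\begin{thebibliography}{Cot26}

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Cot26]{Cot}
S.~Cotner, \emph{Central isogenies and conjugacy classes in reductive groups}, arXiv:2607.00088, 2026.

\bibitem[Isa76]{Isa}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Mil17]{Mil}
J.~S. Milne, \emph{Algebraic groups}, Cambridge Studies in Advanced Mathematics 170, Cambridge University Press, 2017.

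\bibitem[Pop11]{Pop}
V.~L. Popov, \emph{Cross-sections, quotients, and representation rings of semisimple algebraic groups}, Transform. Groups \textbf{16} (2011), 827--856.

\bibitem[Spr06]{Spr}
T.~A. Springer, \emph{Twisted conjugacy in simply connected groups}, Transform. Groups \textbf{11} (2006), 539--545.

\bibitem[Ste65]{St65}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Ste68]{St68}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80}, 1968.

\end{thebibliography}

\end{document}
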